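# Recovering the Galois action on the universal curve from its unipotent monodromy

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Dehn twists on the unipotent fundamental group. 3. Moving a puncture. 4. The arithmetic monodromy. 5. The universal elliptic connection.

## 1. Introduction

### 1.1. History and motivation

**1.1.1. Genus zero.** The Galois group of $\mathbb Q$ acts on the unipotent fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$. Drinfeld and Ihara showed that the graded Lie algebra of this action lies in a Lie algebra $\mathfrak{grt}_1$ defined by the topology of $\mathcal M_{0,5}$ [7, 17]. The Deligne–Drinfeld conjecture, proved by Brown [3] and OpenAI [23] (see also [26]), implies that the two are equal. In genus zero, the arithmetic symmetries are therefore exactly those which topology allows.

**1.1.2. Elliptic curves.** Levin and Racinet [20], and independently Calaque, Enriquez and Etingof [5], wrote down the connection carried by the unipotent fundamental group of the universal punctured elliptic curve. Its monodromy Lie algebra $\mathfrak b$ is generated by $\mathfrak{sl}_2$ and one derivation for each Eisenstein series.

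At the Tate curve, the Lie algebra of mixed Tate motives over $\mathbb Z$ acts on the fibre. These *zeta derivations* commute with the residue of the connection at the cusp, and each is the sum of an element of $\mathfrak b$ and an $\mathfrak{sl}_2$-invariant [14, 4, 8].

Enriquez [9] defined an elliptic version of $\mathfrak{grt}_1$ by means of configuration spaces, and conjectured that its geometric part is $\mathfrak b$. Cao, Li and Zhou recently proved this in length three [6].

**1.1.3. Arbitrary genus.** In every genus there are two Lie algebras $\mathfrak g\subset\widehat{\mathfrak g}$ of derivations of the unipotent fundamental group. They come from the geometric and the arithmetic fundamental group of the moduli space, and are called the geometric and arithmetic Johnson images. The quotient $\widehat{\mathfrak g}/\mathfrak g$ is known abstractly, by work of Takao and Hain [25, 13]. It remains to recognise which derivations are arithmetic. Morita, Sakasai and Suzuki introduced the normaliser of the Johnson image with this in view [22].

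**1.1.4. The profinite picture.** Automorphisms of profinite or procongruence mapping class groups which respect Dehn twists are governed by the group $\widehat{GT}$. This is due to Harbater and Schneps in genus zero [15] and to Boggi in general [2]; see also [21] for $\mathcal M_{1,2}$. These theorems do not decide the unipotent question, because an automorphism of a unipotent completion need not act on any finite covering.

### 1.2. What we do

An arithmetic derivation obeys two evident constraints. It normalises $\mathfrak g$. It also respects inertia at infinity: after correction by an element of $\mathfrak g$, it commutes with the Dehn twists along $g$ curves which cut the surface into a planar one.

Our main result, Theorem 4.1, says that **these two constraints characterise $\widehat{\mathfrak g}$, in every genus $g\ge1$ and with no restriction on the weight.** Thus the Zariski closure of the arithmetic monodromy of the universal curve is determined by the action of the mapping class group. This is the unipotent form, for one moduli space of positive genus, of Grothendieck's expectation that the automorphisms respecting inertia are the Galois ones.

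In genus one we obtain a converse to the results recalled in 1.1.2. The two properties stated there characterise the zeta derivations, up to two obvious elements of $\mathfrak b$ (Theorem 5.1). In particular the pentagon equation, and with it every relation between motivic multiple zeta values modulo $\zeta(2)$, follows from the connection on $\mathcal M_{1,2}$ alone.

We do not prove Enriquez's conjecture, and we do not know whether the inertia condition can be dropped. The Deligne–Drinfeld theorem is used only at the end, to show that every solution is arithmetic.

### 1.3. Plan of the article

Section 2 computes the invariants of Dehn twists in the completed group algebra. Section 3 uses this to show that a derivation normalising $\mathfrak g$ is automatically compatible with the motion of an extra puncture. In Section 4 we cut the surface, derive the pentagon equation and prove the main theorem. Section 5 translates it in terms of the elliptic connection.

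### 1.4. Conventions and notations

The field $k$ has characteristic zero. Unless they are said to be graded, algebras and tensor products are completed, maps are continuous and subspaces are closed. These spaces are linearly compact, so images of closed subspaces are closed. The *order* of an element is the lowest degree occurring in it, and its *leading term* is its part of that degree.

**1.4.1. Free algebras.** We use three standard facts.

- **(F1)** Elements whose leading terms generate a free algebra freely do so themselves. The associated graded of the algebra they generate is generated by these leading terms.
- **(F2)** In a free Lie algebra, the centraliser of a free generator $x$ is $kx$.
- **(F3)** Let the $x_i$ be the free generators and suppose $\sum[x_i,u_i]=0$. If $u_j=0$, then $x_j$ occurs in no $u_i$.

For (F3), note that $\sum x_iu_i$ is cyclically invariant and that none of its words begins with $x_j$.

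**1.4.2. The surface.** Let $S$ be a compact oriented surface of genus $g\ge1$ with one boundary component, and $\Gamma$ its mapping class group. Its fundamental group $\pi$, based on the boundary, is free on $a_i,b_i$, where $1\le i\le g$. The boundary loop is
$$\zeta=\prod_i a_i'a_i^{-1},\qquad a_i'=b_ia_ib_i^{-1}.$$
Let $U$ be the completed group algebra and $\mathfrak p\subset U$ the Lie algebra of primitive elements. Put $H=\mathfrak p/[\mathfrak p,\mathfrak p]$. Write $\alpha_i,\alpha_i',\beta_i,z$ for the logarithms of $a_i,a_i',b_i,\zeta$. The leading term of $z$ is $\theta=\sum\theta_i$, where $\theta_i=[\beta_i,\alpha_i]$.

Let $\mathfrak d$ be the Lie algebra of derivations of $\mathfrak p$ which kill $z$. Let $\mathcal G$ be the Zariski closure of $\Gamma$ in $\operatorname{Aut}\mathfrak p$, and $\mathfrak g\subset\mathfrak d$ its Lie algebra.

**1.4.3. The cut surface.** The Dehn twist $T_i$ along $a_i$ sends $b_i$ to $b_ia_i$ and fixes the other generators. Its logarithm $N_i\in\mathfrak g$ satisfies $N_i(b_i)=b_i\alpha_i$. We put
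$$\mathfrak c=\{D\in\mathfrak d:\ [D,N_i]=0\text{ for }1\le i\le g\}.$$

Cutting along these $g$ curves gives a disc $Q$ with $n=2g$ holes. The logarithms of the loops around the holes are
$$(x_1,\dots,x_n)=(\alpha_1',-\alpha_1,\dots,\alpha_g',-\alpha_g).$$
By (F1), they freely generate a subalgebra $U_Q\subset U$ and a Lie subalgebra $\mathfrak q\subset\mathfrak p$. For the filtration induced from $U$, the graded algebra of $U_Q$ is free on the $\alpha_i$ and $\theta_i$.

Finally, $\mathfrak g_Q\subset\mathfrak g\cap\mathfrak c$ is the Lie algebra of the Zariski closure of the mapping classes supported in $Q$. It contains the $N_i$.

## 2. Dehn twists on the unipotent fundamental group

In this section we show that the $N_i$ determine the cut surface. The results are unipotent counterparts of the combinatorial Grothendieck conjecture of Hoshi and Mochizuki [16], with a different proof.

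### 2.1. Invariants

Let $R=k\langle\!\langle\alpha,\beta,y_1,y_2,\dots\rangle\!\rangle$, with finitely many $y_j$. Put $b=e^\beta$ and $\alpha'=b\alpha b^{-1}$. Let $N$ be the derivation which kills $\alpha$ and the $y_j$ and sends $b$ to $b\alpha$. It acts on tensor powers by the Leibniz rule.

**Theorem 2.1.** *The kernel of $N$ on $R^{\otimes m}$ is $k\langle\!\langle\alpha,\alpha',y_1,y_2,\dots\rangle\!\rangle^{\otimes m}$.*

This cannot be read off from leading terms, since the derivation $\beta\mapsto\alpha$ has a much larger kernel. Applying the theorem to $N_1,\dots,N_g$ in turn gives:

**Corollary 2.2.** *The common kernel of the $N_i$ on $U^{\otimes m}$ is $U_Q^{\otimes m}$.*

**2.1.1. Plan of the proof.** One inclusion is clear. Let $Nf=0$. We may assume that $f$ is homogeneous in each $y_j$, and homogeneous of degree $r$ in $\alpha$. We evaluate $f$ on matrices and show that it is invariant under a general linear group. This forces its dependence on $\beta$ to be through $b$ and $b^{-1}$ only. A finite computation concludes.

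**2.1.2. Evaluation on matrices.** Give $\alpha$ and the $y_j$ matrix values. Then $f$ becomes a formal function of a matrix $b$ near the identity. For a matrix $e$, let $\partial_e$ be the derivative along $b\mapsto b\exp(te)$. The map $e\mapsto\partial_e$ is a representation of the Lie algebra of matrices, and $Nf=0$ becomes $\partial_\alpha f=0$.

Suppose that the matrices act on $V\oplus W$, with $\alpha\in\operatorname{End}V$ and the $y_j$ arbitrary. We claim that
$$\partial_ef=0\qquad\text{for every }e\in\operatorname{End}W.\tag{1}$$

Replace $\alpha$ by $\alpha+se$, and write the resulting function as $\sum_{j=0}^rf_js^j$. It is killed by $\partial_\alpha+s\partial_e$. Hence $\partial_ef_j=-\partial_\alpha f_{j+1}$ for $j<r$, and $\partial_ef_r=0$. Since $\partial_\alpha$ and $\partial_e$ commute, we get $\partial_e^{\,r+1}f_0=0$.

The span of the powers $e^{r+1}$ in the enveloping algebra of $\mathfrak{gl}(W)$ is stable under the adjoint action. The functions killed by all these powers therefore form a $\mathfrak{gl}(W)$-module, on which every element acts nilpotently. For $i\ne j$, the relation $[E_{ii},E_{ij}]=E_{ij}$ then shows that $E_{ij}$ acts by zero. This proves (1) for traceless $e$.

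For general $e$, enlarge $W$ to $W\oplus k$ and use the traceless matrix $e\oplus(-\operatorname{tr}e)$. Evaluate at $b\oplus1$ and $y_j\oplus0$, and restrict to $(V\oplus W)^{\otimes m}$. All matrices involved are block diagonal, so this gives (1).

**2.1.3. Back to words.** Let $\gamma$ be a new letter. Let $N_\gamma$ be the derivation of $R$, with values in the algebra enlarged by $\gamma$, which kills $\alpha$ and the $y_j$ and sends $b$ to $b\gamma$. We claim:

> (2) In $N_\gamma f$, every tuple of words in which $\gamma$ is not adjacent to an $\alpha$ has coefficient zero.

To a word $w_1\cdots w_l$, attach the representation with basis $v_0,\dots,v_l$ in which the letter $w_j$ sends $v_j$ to $v_{j-1}$, all other matrix entries being zero. Its $(v_0,v_l)$ entry extracts the coefficient of that word.

For a tuple as in (2), take the direct sum of these representations. Let $W$ be spanned by the two basis vectors joined by $\gamma$, and $V$ by the others. Then $\alpha\in\operatorname{End}V$ and $\gamma\in\operatorname{End}W$. Applying (1) in each degree in $\beta$ gives (2).

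**2.1.4. Dependence on $\beta$.** Fix the pattern of the letters other than $\beta$. The corresponding part of $f$ is a power series with one variable for each gap in the pattern, recording the power of $\beta$ there. The gaps at the ends of each tensor factor are included. Different gaps contribute different words to $N_\gamma f$, so we may treat them separately.

Let $u$ and $v$ denote left and right multiplication by $\beta$, and put $X=e^u$, $Y=e^v$. For a formal function $\phi$ near $1$, we have
$$N_\gamma\,\phi(b)=\Phi(X,Y)\,\gamma,\qquad \Phi(X,Y)=X\,\frac{\phi(X)-\phi(Y)}{X-Y}.$$
By (2), $\Phi=p(X)+q(Y)$, where $p=0$ unless the gap is followed by $\alpha$, and $q=0$ unless it is preceded by $\alpha$.

Multiply by $X-Y$ and differentiate twice in $Y$:
$$-X\phi''(Y)=(X-Y)q''(Y)-2q'(Y).$$
So $\phi''=-q''$ and $Yq''+2q'=0$. Hence $\phi(b)$ is a combination of $1$, $b$ and $b^{-1}$, for which $\Phi$ equals $0$, $X$ and $-Y^{-1}$ respectively. Moreover, $b$ occurs only just before an $\alpha$, and $b^{-1}$ only just after one.

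**2.1.5. Conclusion.** Thus $f$ is a finite combination of linearly independent tuples of words, made of the $y_j$ and of maximal runs of the four types
$$\alpha^l,\qquad b\alpha^lb^{-1},\qquad b\alpha^l,\qquad \alpha^lb^{-1}\qquad(l\ge1).$$
The derivation $N$ kills the first two. It sends the others to $b\alpha^{l+1}$ and $-\alpha^{l+1}b^{-1}$.

Fix the sequence of types, and record the lengths of the runs by a monomial $\prod s_j^{l_j}$. Then $N$ is multiplication by $\sum\pm s_j$, summed over the runs of the last two types. It is injective if there is such a run. So only $\alpha^l$ and $\alpha'^{\,l}$ occur in $f$. ∎

### 2.2. Derivations commuting with the twists

**Proposition 2.3.** *Every $D\in\mathfrak c$ preserves $\mathfrak q$, and $Dx_j\in[x_j,\mathfrak q]$ for all $j$. If $D$ vanishes on $\mathfrak q$, it is a linear combination of the $N_i$.*

*Proof.* The first assertion follows from Corollary 2.2. Fix $i$ and drop it from the notation. Let $y$ run over the generators $\alpha_j,\beta_j$ with $j\neq i$. Put $v=D\alpha$ and $v'=D\alpha'$. Both lie in $\mathfrak q\subset\operatorname{Lie}(\alpha,\alpha',y)$. With $u=D(b)b^{-1}\in\mathfrak p$, we have
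$$[u,\alpha']=v'-bvb^{-1}.\tag{3}$$
In genus one, an equation of this form is what extends derivations to the Tate curve in [9, 24].

Write $u=\lambda\beta+u'$, with $u'$ in the ideal generated by $\alpha$ and the $y$. By Lazard elimination, this ideal is free on the space
$$k[[\mathsf x]]\alpha\oplus\bigoplus_y k[[\mathsf x]]y,\qquad \mathsf x=\operatorname{ad}\beta,$$
and $\alpha'=e^{\mathsf x}\alpha$.

Compare the terms of (3) which are linear in this space. The series $1,e^{\mathsf x},e^{2\mathsf x},\mathsf xe^{\mathsf x}$ are linearly independent. So $\lambda=0$, and the linear parts of $v$ and $v'$ are $\mu\alpha$ and $\mu\alpha'$ for some $\mu$. On $H$, the derivation $D$ is symplectic and multiplies $\alpha$ by $\mu$, so $[D,N]=2\mu N$ there. Thus $\mu=0$.

The elements $\alpha,\ y,\ \alpha',\ e^{2\mathsf x}\alpha,\ e^{\mathsf x}y$ form part of a free generating system of the ideal. Project (3) onto the subalgebra generated by $\alpha,y,\alpha'$, killing the other generators. Then project it onto the subalgebra generated by $\alpha',e^{2\mathsf x}\alpha,e^{\mathsf x}y$, and conjugate by $b^{-1}$. We obtain
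$$v'=[\alpha',w'],\qquad v=[\alpha,w],\qquad w,w'\in\operatorname{Lie}(\alpha,\alpha',y).$$
For $j\ne i$, the element $N_jw$ commutes with $\alpha$ and lies in the ideal generated by $\alpha_j$. It vanishes by (F2). So $w\in\mathfrak q$, and likewise $w'\in\mathfrak q$.

Finally, if $v=v'=0$, then (3) and (F2) give $u\in k\alpha'$, that is, $D(b)\in k\,b\alpha$. ∎

## 3. Moving a puncture

Grothendieck–Teichmüller Lie algebras are usually defined by compatibility with configuration spaces. In this section we deduce such a compatibility from the normaliser condition.

### 3.1. The statement

**3.1.1. Point pushing.** Attach to $S$ a collar containing one puncture. The new fundamental group is $\pi*\langle t\rangle$, with boundary loop $\zeta t$. Let $U'$ and $\mathfrak p'$ be its completed group algebra and its Lie algebra. Put $\tau=\log t$, and let $(\tau)$ be the ideal it generates in $\mathfrak p'$. We let $\Gamma$ fix $\tau$ and $\mathfrak d$ kill it.

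Pushing the puncture along loops of $S$ gives a $\Gamma$-equivariant action of $\pi$ on $\pi*\langle t\rangle$ [10, §4.2]. The loop $x$ fixes $\zeta t$, acts trivially modulo $t$, and sends $t$ to $\tilde x^{-1}t\tilde x$ for a lift $\tilde x$ of $x$. The loop $\zeta$ acts by the quotient of the twists along the two boundaries of the collar. This action is unipotent, so it gives a Lie homomorphism $P:\mathfrak p\to\operatorname{Der}\mathfrak p'$.

It is convenient to straighten the boundary. There are $p,q\in\operatorname{Lie}(z,\tau)\cap(\tau)$ such that conjugating $z$ by $e^p$ and $\tau$ by $e^q$ takes $\log(e^ze^\tau)$ to $z+\tau$. They are constructed degree by degree: a multiple of $\tau$ in $p$ removes the quadratic term, and each later term has the form $[z,\cdot\,]+[\tau,\cdot\,]$.

Conjugating all of $\mathfrak p$ by $e^p$ and $\tau$ by $e^q$ defines an automorphism of $\mathfrak p'$ which commutes with $\Gamma$ and $\mathfrak d$. We replace $P$ by its conjugate under this automorphism. For $x\in\mathfrak p$ and $\gamma\in\Gamma$, we then have
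$$P_x(z+\tau)=0,\qquad P_x(\mathfrak p)\subset(\tau),\qquad P_x\tau\in[\tau,\,x+(\tau)],\qquad \gamma P_x\gamma^{-1}=P_{\gamma x}.\tag{4}$$
Moreover $P_z=Z-\operatorname{ad}(z+\tau)$, where $Z$ is the central element $\operatorname{ad}z$ of $\mathfrak d$, extended by $Z\tau=0$.

**3.1.2. Local derivations.** Let $p,q\in\operatorname{Lie}(z,\tau)$ have order at least two in $z,\tau$, and satisfy $[z,p]+[\tau,q]=0$. They define a derivation $\Psi$ of $\mathfrak p'$ by
$$\Psi y=[y,p]\quad(y\in\mathfrak p),\qquad \Psi\tau=[\tau,q].$$
We call such derivations *local*. They commute with $\Gamma$, with $\mathfrak d$ and with $P_z$.

Let $\mathfrak s$ be the space of those $D\in\mathfrak d$ for which there is a local $\Psi$ with
$$[D+\Psi,P_x]=P_{Dx}\qquad\text{for all }x\in\mathfrak p.\tag{5}$$
Let $\mathfrak r\subset\mathfrak s$ be the subspace where (5) holds with $\Psi=0$. The last identity in (4) is a closed condition on $\gamma$, so $\mathfrak g\subset\mathfrak r$.

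**Theorem 3.1.** *If $D\in\mathfrak d$ and $[D,\mathfrak g]\subset\mathfrak g$, then $D\in\mathfrak s$.*

**3.1.3. Plan of the proof.** The failure of (5) is a $\Gamma$-equivariant cocycle on $\mathfrak p$. Its lowest part in $\tau$ takes values in a tensor power of $U$. Corollary 2.2 lets us classify such cocycles, and each of them can be removed by a local derivation.

### 3.2. Equivariant cocycles

Let $\mathfrak p$ act on $U^{\otimes m}$ by the diagonal adjoint action, written $x\cdot w$.

**Proposition 3.2.**

1. *The $\mathfrak p$-invariants of $U^{\otimes m}$ are the constants.*
2. *Let $c:\mathfrak p\to U^{\otimes m}$ be a $\Gamma$-equivariant cocycle with $c(z)=0$. Then $c(x)=x\cdot w$ for some $w\in k[[z]]^{\otimes m}$.*

*Proof.* (1) Write $U=k\oplus I$, where $I$ is the augmentation ideal. It suffices to show that $I^{\otimes s}$ has no invariants for $s\ge1$. In the leading term of an invariant, take the part whose first factor has the highest degree. That factor is central in the tensor algebra of $H$ and has positive degree. So it is zero.

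(2) We show that the leading term of $c$ is the coboundary of an element of $k[\theta]^{\otimes m}$. Subtracting the coboundary of the same polynomial in $z$ preserves the hypotheses, and the result follows by induction on the order.

The leading term is a linear map $c_0$ on $H$. It is equivariant under $\mathrm{Sp}_{2g}(\mathbb Z)$, hence under $\mathfrak{sp}(H)$. The $N_i$ kill $c(\alpha_1)$. By Corollary 2.2, $c_0(\alpha_1)$ is therefore written in the letters $\alpha_i$ and $\theta_i$. Its weight under the diagonal torus shows that it is linear in $\alpha_1$ and contains no other $\alpha_i$.

For $j\ne1$, the element of $\mathfrak{sp}(H)$ given by $\beta_1\mapsto\alpha_j$, $\beta_j\mapsto\alpha_1$ kills $\alpha_1$, and so kills $c_0(\alpha_1)$. It sends $\theta_1$ to $\eta=[\alpha_j,\alpha_1]$ and $\theta_j$ to $-\eta$. The elements $\alpha_1,\eta,\theta_1,\dots,\theta_g$ generate a free algebra freely. Hence the $\theta_i$ occur only through their sum. By equivariance, $c_0(x)$ is a fixed combination of tuples of words in $\theta$ and a single $x$.

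The condition $c(z)=0$ now gives
$$\sum_i\bigl(\beta_i\cdot c_0(\alpha_i)-\alpha_i\cdot c_0(\beta_i)\bigr)=0.\tag{6}$$

Consider first the part of (6) in which all $m$ factors have even degree. A factor $\theta^px\theta^q$ of $c_0(x)$ contributes
$$\omega_p\theta^q+\theta^p\omega_q,\qquad \omega_p=\sum_i(\beta_i\theta^p\alpha_i-\alpha_i\theta^p\beta_i).$$
These are the tensors attached to non-crossing pairings, and distinct non-crossing pairings give linearly independent tensors. Look at those containing some $\omega_p$ with $p\geq1$. They show that $\theta^px\theta^q$ does not occur for $p,q\ge1$, and that $x\theta^p$ and $\theta^px$ have opposite coefficients for $p\ge1$. Therefore
$$c_0(x)=\sum_{\mathbf n}\sum_{s=1}^m\lambda_s(\mathbf n)\;\theta^{n_1}\otimes\dots\otimes X_{n_s}(x)\otimes\dots\otimes\theta^{n_m},$$
where $X_0(x)=x$ and $X_l(x)=[x,\theta^l]$ for $l\ge1$.

The part of (6) in which the factors $s$ and $s'$ have odd degree gives
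$$\lambda_s(\mathbf n)\,\mathbf 1_{n_{s'}>0}=\lambda_{s'}(\mathbf n)\,\mathbf 1_{n_s>0}.$$
For $\mathbf n\ne0$, this says that the $\mathbf n$-term is a multiple of $x\cdot(\theta^{n_1}\otimes\dots\otimes\theta^{n_m})$. For $\mathbf n=0$, the left side of (6) contains $\theta$ in the $s$-th factor with coefficient $2\lambda_s(0)$. So $\lambda_s(0)=0$. ∎

### 3.3. Proof of Theorem 3.1

**3.3.1. The module of obstructions.** Let $\mathfrak k$ be the space of derivations $\delta$ of $\mathfrak p'$ with
$$\delta(z+\tau)=0,\qquad\delta(\mathfrak p)\subset(\tau),\qquad\delta\tau\in[\tau,(\tau)].$$
It contains the local derivations, and is stable under $\Gamma$ and under $\operatorname{ad}P_x$. We identify the part of $U'$ of degree $l$ in $\tau$ with $U^{\otimes(l+1)}$, by sending $u_0\tau u_1\cdots\tau u_l$ to $u_0\otimes\dots\otimes u_l$.

**Lemma 3.3.** *Let $\delta\in\mathfrak k$. Suppose that $\delta\tau$ has order at least $l\ge2$ in $\tau$, and let $w$ be its part of degree $l$. Then $\delta(\mathfrak p)$ has order at least $l$ in $\tau$. So has $[P_x,\delta]\tau$, and its part of degree $l$ is $x\cdot w$. In particular, $\delta$ is determined by $\delta\tau$.*

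*Proof.* For $1\le j<l$, the part $\delta_j$ of $\delta|_{\mathfrak p}$ of degree $j$ in $\tau$ is a derivation killing $z$. Its leading term satisfies $\sum_i([\delta_j\beta_i,\alpha_i]+[\beta_i,\delta_j\alpha_i])=0$. By (F3) it does not involve $\tau$, so $\delta_j=0$.

The lowest parts of $\delta$ and $P_x$ for the $\tau$-grading therefore kill $\mathfrak p$. They send $\tau$ to $w$ and to $[\tau,x]$ respectively. Call the second one $P^0_x$. Their commutator sends $\tau$ to $(P^0_x+\operatorname{ad}x)w$. The derivation $P_x^0+\operatorname{ad}x$ kills $\tau$ and equals $\operatorname{ad}x$ on $U$, so this is $x\cdot w$. ∎

**Lemma 3.4.** *Let $w\in k\langle\!\langle z,\tau\rangle\!\rangle$ have degree $l\ge2$ in $\tau$ and no term $\tau^l$. Suppose that, for each $x\in\mathfrak p$, there is $\delta\in\mathfrak k$ with $\delta\tau\equiv x\cdot w$ modulo higher degree in $\tau$. Then $w=\Psi\tau$ for a local $\Psi$.*

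*Proof.* Each $x\cdot w$ is primitive and lies in $[\tau,U']$. It also lies in $[U,U']$, because $\delta\tau=-\delta z$ and $z\in[\mathfrak p,\mathfrak p]$. So $x\cdot w$ is killed by the following three $\mathfrak p$-equivariant maps:

- the reduced coproduct;
- the projection to $U'/[\tau,U']$;
- the map $u_0\otimes\dots\otimes u_l\mapsto u_lu_0\otimes u_1\otimes\dots\otimes u_{l-1}$.

Each target is a product of modules $I^{\otimes s}$ with $s\ge0$. For the second, decompose $U'$ into $k[[\tau]]$ and the spaces $\tau^{e_0}I\tau^{e_1}\cdots I\tau^{e_s}$ with positive inner exponents. The quotient merely identifies those with the same inner exponents and the same sum $e_0+e_s$.

The three images of $w$ are thus invariant and have no constant term. They vanish by Proposition 3.2(1).

So $w$ is a Lie series, and $w=[\tau,q]$. Applying a linear projection $U\to k[[z]]$ to each tensor factor, we may take $q\in k\langle\!\langle z,\tau\rangle\!\rangle$. As a power series in $z_0,\dots,z_l$, the element $w$ vanishes for $z_0=z_l$. Hence also $w=-[z,p]$ with $p\in k\langle\!\langle z,\tau\rangle\!\rangle$.

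The Poincaré–Birkhoff–Witt projection onto $\operatorname{Lie}(z,\tau)$ commutes with the adjoint action. So we may take $p$ and $q$ to be Lie series, of degrees $l$ and $l-1$ in $\tau$. After discarding any multiple of $\tau$ from $q$, they define the required $\Psi$. ∎

**3.3.2. End of the proof.** Put $c_D(x)=[D,P_x]-P_{Dx}$. By (4), this is a cocycle on $\mathfrak p$ with values in $\mathfrak k$. The formula for $P_z$ gives $c_D(z)=0$.

The group $\Gamma$ is generated by Dehn twists, which are exponentials of elements of $\mathfrak g$. Since $D$ normalises $\mathfrak g$, we have $\gamma D\gamma^{-1}-D\in\mathfrak g\subset\mathfrak r$ for all $\gamma\in\Gamma$. Hence $c_D$ is $\Gamma$-equivariant.

Let $l$ be the lowest degree in $\tau$ occurring in the elements $c_D(x)\tau$. By Lemma 3.3, their parts of degree $l$ form an equivariant cocycle with values in $U^{\otimes(l+1)}$. By Proposition 3.2(2), it equals $x\cdot w$ for some $w\in k[[z]]^{\otimes(l+1)}$, which we take without constant term. Lemma 3.4 gives a local $\Psi_l$ with $\Psi_l\tau=w$.

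The cocycle $c_D(x)+[\Psi_l,P_x]$ is again equivariant and zero at $z$, and it has higher order in $\tau$. Repeating the argument gives a convergent sum $\Psi=\sum\Psi_l$ satisfying (5). ∎

## 4. The arithmetic monodromy

### 4.1. Generalities

We collect here the known results which the proof uses.

**4.1.1. Special derivations.** Let $\mathfrak{sder}_n$ be the graded Lie algebra of derivations $x_i\mapsto[x_i,u_i]$ of the free Lie algebra on $x_1,\dots,x_n$ which kill $\sum x_i$. The degree is that of the $u_i$. Setting a variable to zero gives a Lie homomorphism to $\mathfrak{sder}_{n-1}$.

Degree one is spanned by the derivations $t_{ij}$ with $x_i\mapsto[x_i,x_j]$ and $x_j\mapsto[x_j,x_i]$. They generate a copy of the Drinfeld–Kohno Lie algebra $\mathfrak t_n$. The space $\mathfrak{sder}_2$ is zero in degree two.

For $\Psi\in\mathfrak{sder}_2$ and disjoint sets $I,J$, let $\Psi^{I,J}$ be the derivation obtained by substituting $\sum_Ix_i$ and $\sum_Jx_j$ for the two variables. Put
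$$d\Psi=\Psi^{2,3}-\Psi^{12,3}+\Psi^{1,23}-\Psi^{1,2}.$$
We use the following facts.

- **(G1)** The map $d$ is the first differential of a complex, and is injective in degrees at least two. The element $\psi(t_{12},t_{23})$ is a cocycle exactly when $\psi$ satisfies the pentagon equation. There is a Lie embedding $\psi\mapsto\Psi_\psi$ of $\mathfrak{grt}_1$ in $\mathfrak{sder}_2$ with $d\Psi_\psi=\psi(t_{12},t_{23})$ [1, §§3–4]. We identify $\mathfrak{grt}_1$ with its image.
- **(G2)** A homogeneous Lie polynomial of degree at least three which satisfies the pentagon equation lies in $\mathfrak{grt}_1$ [11].
- **(G3)** Choose, for each odd $m\ge3$, an element $\sigma_m\in\mathfrak{grt}_1$ of degree $m$ with non-zero coefficient of $\operatorname{ad}_x^{m-1}y$. Then the $\sigma_m$ freely generate $\mathfrak{grt}_1$ [3, 23, 26].

**4.1.2. Galois actions.** Let $\ell$ be an odd prime and suppose $k\supset\mathbb Q_\ell$. Let $\mathcal M$ be the moduli stack over $\mathbb Q$ of smooth curves of genus $g$ with a point and a non-zero tangent vector there. Its étale fundamental group acts on $\mathfrak p$, multiplying $z$ by the cyclotomic character $\chi$.

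Let $\widehat{\mathcal G}$ be the Zariski closure of its image. Let $\widehat{\mathfrak g}\subset\mathfrak d$ be the Lie algebra of the closure of the image of $\ker\chi$.

- **(A1)** A tangential base point at a suitable maximally degenerate curve gives a section $s$ of $\pi_1(\mathcal M)\to\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ with $s(\sigma)N_is(\sigma)^{-1}=\chi(\sigma)N_i$. The automorphism $s(\sigma)$ preserves $\mathfrak q$. On the quotient by $x_3,\dots,x_n$, it induces the usual outer action for $\mathbb P^1\setminus\{0,1,\infty\}$ [19].
- **(A2)** For each odd $m\ge3$, some element of $\ker\chi$ acts on this quotient with a leading term $\sigma_m$ as in (G3), up to conjugation by a power of the boundary loop. This rests on the non-vanishing of the Soulé characters [18].

### 4.2. The main statement

**Theorem 4.1.** *Let $g\ge1$ and $k\supset\mathbb Q_\ell$. For $D\in\mathfrak d$, the following are equivalent.*

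1. *$D\in\widehat{\mathfrak g}$.*
2. *$[D,\mathfrak g]\subset\mathfrak g$, and some element of $D+\mathfrak g$ commutes with $N_1,\dots,N_g$.*
3. *$D\in\mathfrak s$, and some element of $D+\mathfrak g$ commutes with $N_1,\dots,N_g$.*

Before proving it, we give the version for groups.

**Corollary 4.2.** *Let $k\supset\mathbb Q_\ell$ be algebraically closed, and let $\varphi$ be an automorphism of $\mathfrak p$ with $\varphi(z)=\lambda z$. Then $\varphi\in\widehat{\mathcal G}$ if and only if $\varphi$ normalises $\mathcal G$ and the tuple $(\varphi N_i\varphi^{-1})_i$ is conjugate under $\mathcal G$ to $(\lambda N_i)_i$.*

*Proof.* The group $\widehat{\mathcal G}$ is the product of its normal subgroup $\mathcal G$ and the closure of the image of $s$. So the conditions are necessary, by (A1).

Conversely, $\chi$ has Zariski dense image. After multiplying by an element of $\widehat{\mathcal G}$, we may assume that $\lambda=1$ and that $\varphi$ commutes with the $N_i$. Then $\varphi(\alpha_i)=\pm\alpha_i$ in $H$. The half-turns of the handles commute with the $N_i$ and correct these signs.

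Now $\varphi$ is symplectic on $H$ and fixes a Lagrangian subspace pointwise, so it is unipotent. Its logarithm satisfies condition (2) of the theorem. ∎

### 4.3. Proof of Theorem 4.1

**4.3.1. The pentagon.** We first solve the graded, planar form of (5). Let $\bar P$ be the homomorphism from the graded free Lie algebra on $x_1,\dots,x_n$ to $\mathfrak t_{n+1}$ given by $x_i\mapsto t_{i,n+1}$. The comparison of two forgetful maps below is an idea familiar from [17] and [15].

**Proposition 4.3.** *Let $n\ge2$. Let $\xi\in\mathfrak{sder}_n$ and $\Psi\in\mathfrak{sder}_2$ be homogeneous of the same degree, at least two. Suppose that*
$$[\xi+\Psi^{1\cdots n,\,n+1},\bar P_x]=\bar P_{\xi x}\qquad\text{for all }x.\tag{7}$$
*Then $\Psi\in\mathfrak{grt}_1$, and $\xi\equiv\sum_{j=2}^n\Psi^{1\cdots j-1,\,j}$ modulo $\mathfrak t_n$.*

*Proof.* Put $x_*=x_n+x_{n+1}$. The kernel of the derivation $t_{n,n+1}$ is the Lie algebra $K$ generated by $x_1,\dots,x_{n-1},x_*$. Indeed, it kills these letters and sends $x_n$ to $[x_n,x_*]$. Fix the pattern of letters other than $x_*$ in a word, and record the powers of $x_*$ in the gaps by commuting variables. If the pattern contains $x_n$, then $t_{n,n+1}$ is multiplication by a non-zero linear form.

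Write $\xi x_n=[x_n,u]$, and put
$$E=\xi+\Psi^{1\cdots n,\,n+1}+\bar P_u.$$
By (7), $E$ commutes with $t_{n,n+1}$, so it preserves $K$. The substitutions $x_{n+1}=0$ and $x_n=0$ identify $K$ in the same way with the free Lie algebra on $n$ letters. So $E$ induces the same derivation under both:
$$\xi=\xi'+\Psi^{1\cdots n-1,\,n}+u(t_{1n},\dots,t_{n-1,n},0),\tag{8}$$
where $\xi'$ is obtained from $\xi$ by setting $x_n=0$. For $n=2$, this reads $\xi=\Psi$. For $n\ge3$, the pair $(\xi',\Psi)$ satisfies (7) with $n-1$ in place of $n$. The congruence follows by induction.

To prove that $\Psi\in\mathfrak{grt}_1$, we may now take $n=2$. Then $E$ acts on $K=\operatorname{Lie}(x_1,x_2+x_3)$ as $\Psi$. So $E-\Psi^{1,23}$ kills $x_1$. By (F2) and (F3), it equals $\Phi^{2,3}$ for some $\Phi\in\mathfrak{sder}_2$. Setting $x_1=0$ gives $\Phi=\Psi$. Therefore
$$d\Psi=\bar P_u=u(t_{13},t_{23})=\psi(t_{12},t_{23})$$
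for a Lie polynomial $\psi$, since $t_{12}+t_{13}+t_{23}$ is central.

By (G1), $\psi$ satisfies the pentagon equation. In degree two we have $\Psi=0$. In higher degree, (G2) gives $\psi\in\mathfrak{grt}_1$, and the injectivity of $d$ gives $\Psi=\Psi_\psi$. ∎

**4.3.2. Restriction to a pair of pants.** From now on we filter $\mathfrak q$ by the degree in $x_1,\dots,x_n$, and give $\tau=x_{n+1}$ degree one. By Proposition 2.3, each $D\in\mathfrak c$ restricts to a derivation of $\mathfrak q$ whose leading term lies in $\mathfrak{sder}_n$. Setting $x_3=\dots=x_n=0$ gives a Lie homomorphism
$$\rho:\mathfrak c\longrightarrow\operatorname{Der}\operatorname{Lie}(x_1,x_2).$$

The twists around pairs of holes have leading terms $\pm t_{ij}$. So every homogeneous element of $\mathfrak t_n$ is the leading term of an element of $\mathfrak g_Q$. The image $\rho(\mathfrak g_Q)$ is the line spanned by $\operatorname{ad}\log(e^{x_1}e^{x_2})$. It has order one and is central in $\rho(\mathfrak c)$.

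**Proposition 4.4.** *Over any field $k$ of characteristic zero:*

1. *The kernel of $\rho$ on $\mathfrak s\cap\mathfrak c$ lies in $\mathfrak g_Q$. Moreover $\mathfrak r\cap\mathfrak c=\mathfrak g\cap\mathfrak c=\mathfrak g_Q$.*
2. *The leading terms of $\rho(\mathfrak s\cap\mathfrak c)$ lie in $kt_{12}\oplus\mathfrak{grt}_1$.*
3. *Let $\mathfrak m\subset\mathfrak s\cap\mathfrak c$ be a Lie subalgebra. Suppose that, for each odd $m\ge3$, some element of $\rho(\mathfrak m+\mathfrak g_Q)$ has a leading term $\sigma_m$ as in (G3). Then $\mathfrak s\cap\mathfrak c=\mathfrak m+\mathfrak g_Q$.*

*Proof.* Pushing the puncture along loops of $Q$ gives pure braids. So for $x\in\mathfrak q$, the derivation $P_x$ preserves $\operatorname{Lie}(x_1,\dots,x_{n+1})$ and has its leading term in $\mathfrak{sder}_{n+1}$. By (4), the leading term of $P_{x_i}$ is $t_{i,n+1}$.

Let $D\in\mathfrak s\cap\mathfrak c$, and choose $\Psi$ as in (5). Let $r$ be the smaller of the orders of $D|_{\mathfrak q}$ and $\Psi$, and let $\xi$ and $\Psi_r$ be their parts of degree $r$.

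If $r=1$, then $\Psi_r=0$ and $\xi\in\mathfrak t_n$. If $r\ge2$, the lowest part of (5) for $x=x_i$ gives (7), because $z$ has leading term $\sum x_i$. Proposition 4.3 then shows that the part of $\rho(D)$ of degree $r$ is $\Psi_r\in\mathfrak{grt}_1$, and that $\xi\in\mathfrak t_n$ if this part vanishes.

Suppose that $\rho(D)$ has order greater than $r$. In both cases $\Psi_r=0$, and $\xi$ is the leading term of some $X\in\mathfrak g_Q$. The element $\rho(X)$ has no part of degree one, so it is zero. Replacing $D$ by $D-X$ increases $r$ and changes neither $\rho(D)$ nor $\Psi$.

If $\rho(D)\neq0$, this process stops when $r$ reaches the order of $\rho(D)$, which proves (2).

If $\rho(D)=0$, the process shows that $D|_{\mathfrak q}$ lies in the closed subspace $\mathfrak g_Q|_{\mathfrak q}$. Since $\mathfrak g_Q$ contains the $N_i$, Proposition 2.3 gives $D\in\mathfrak g_Q$. If instead $\Psi=0$, then $\xi\in\mathfrak t_n$ at every step, and again $D\in\mathfrak g_Q$. This proves (1).

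For (3), the leading terms of $\rho(\mathfrak m+\mathfrak g_Q)$ span a Lie algebra. It contains $kt_{12}\oplus\mathfrak{grt}_1$ by (G3). By (2), the closed subspaces $\rho(\mathfrak m+\mathfrak g_Q)\subset\rho(\mathfrak s\cap\mathfrak c)$ have the same leading terms, so they are equal. Now apply (1). ∎

**4.3.3. End of the proof.** Let $\mathfrak m$ be the Lie algebra of the Zariski closure of $s(\ker\chi)$ in $\operatorname{Aut}\mathfrak p$. It normalises $\mathfrak g$, and $\widehat{\mathfrak g}=\mathfrak g+\mathfrak m$. By (A1), $\mathfrak m\subset\mathfrak c$. So condition (1) of Theorem 4.1 implies condition (2).

Theorem 3.1 shows that (2) implies (3), and also that $\mathfrak m\subset\mathfrak s$.

Finally, let $D$ satisfy (3). Since $\mathfrak g\subset\mathfrak s$, we have $D\in\mathfrak g+(\mathfrak s\cap\mathfrak c)$. By (A2) and Proposition 4.4(3), $\mathfrak s\cap\mathfrak c=\mathfrak m+\mathfrak g_Q$. Hence $D\in\widehat{\mathfrak g}$. ∎

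**4.3.4. Remark.** The proof identifies $\widehat{\mathfrak g}/\mathfrak g$ with $\rho(\mathfrak s\cap\mathfrak c)/\rho(\mathfrak g_Q)$, whose graded Lie algebra is $\mathfrak{grt}_1$. This recovers the known independence of this quotient from the genus [25, 13].

## 5. The universal elliptic connection

In this section we take $g=1$ and $k=\mathbb C$, and use the de Rham generators of [20].

### 5.1. Reminders

Let $L=\operatorname{Lie}(\mathbf t,A)$. For $m\ge0$, let $\varepsilon_{2m}$ be the homogeneous derivation which kills $[\mathbf t,A]$ and sends $\mathbf t$ to $\operatorname{ad}_{\mathbf t}^{2m}A$, with $\varepsilon_0A=0$. Let $\mathfrak b$ be the Lie algebra generated by $\mathfrak{sl}_2$ and the $\varepsilon_{2m}$.

Restrict the universal connection to a tangent vector at the origin of the elliptic curve. Its residue at the cusp has the form
$$N=\sum_{m\ge0}c_m\varepsilon_{2m},\qquad c_m\ne0\text{ for }m\ne1.$$

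Parallel transport at the Tate curve identifies $\mathfrak p$ with $L$. It takes $z$ to a non-zero multiple of $[\mathbf t,A]$, the Lie algebra $\mathfrak g$ to $\mathfrak b$, and $N_1$ to a non-zero multiple of $N$ modulo the central element $\varepsilon_2$ [9, 12]. Since $Q$ is a pair of pants, $\mathfrak g_Q=\mathbb CN\oplus\mathbb C\varepsilon_2$.

Let $\mathfrak z$ be the Lie algebra of zeta derivations, that is, the image in $\mathfrak d$ of the pronilpotent Lie algebra of mixed Tate motives over $\mathbb Z$. It commutes with $N$, normalises $\mathfrak b$, and induces the usual motivic action on the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ [14, 4].

### 5.2. A modular description of the zeta derivations

**Theorem 5.1.** *Let $D$ be a derivation of $L$ which kills $[\mathbf t,A]$ and commutes with $N$. The following are equivalent.*

1. *$D\in\mathfrak z+\mathbb CN+\mathbb C\varepsilon_2$.*
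2. *$D$ normalises $\mathfrak b$.*
3. *$D$ is the sum of an element of $\mathfrak b$ and an $\mathfrak{sl}_2$-invariant derivation.*

*Proof.* By 5.1, (1) implies (2). By Theorem 3.1, the Lie algebra $\mathfrak z$ lies in $\mathfrak s\cap\mathfrak c$, and so does every $D$ satisfying (2). The generators of the motivic Lie algebra act on the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ with leading terms $\sigma_m$ as in (G3). Proposition 4.4(3), applied to $\mathfrak m=\mathfrak z$, shows that (2) implies (1).

If (2) holds, the class of $D$ in $\mathfrak d/\mathfrak b$ is $\mathfrak{sl}_2$-invariant. It lifts to an invariant of $\mathfrak d$, by complete reducibility in each degree. This gives (3).

If (3) holds, the annihilator of this class in $\mathfrak b$ is a closed subalgebra containing $\mathfrak{sl}_2$, $N$ and $\varepsilon_2$. The $\varepsilon_{2m}$ have distinct weights under the diagonal element of $\mathfrak{sl}_2$. So this subalgebra contains every term of $N$, and is all of $\mathfrak b$. This gives (2). ∎

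**5.2.1. Relation with Enriquez's conjecture.** The spaces $\mathfrak r\subset\mathfrak s$ play the role of Enriquez's $\mathfrak r_{ell}\subset\mathfrak{grt}_{ell}$. Propositions 4.4(1) and 4.4(3) show that their elements commuting with $N$ are exactly those which his conjecture predicts. For their other elements, the conjecture remains open.
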